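\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\hhat}{\widehat h}
\newcommand{\cB}{\mathcal B}
\newcommand{\bp}{\mathbf p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Dynamical Manin-Mumford and Bogomolov for $(\bP^1)^n$]
{An elementary proof of the Dynamical Manin-Mumford and Bogomolov
Conjectures for non-exceptional endomorphisms of $(\bP^1)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghioca, Nguyen and Ye on
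subvarieties of $(\bP^1)^n$ with a Zariski dense set of preperiodic points,
or of points of small canonical height. We use the product formula, applied
to explicit determinants, together with classical complex analysis in one
variable. The proof needs no Arakelov theory and no specialization, and it
treats curves and higher dimensional subvarieties together.
\end{abstract}

\maketitle

\section{Introduction}

A rational function $f\in\C(x)$ of degree $d\ge2$ is a \emph{Latt\`es map} if
$f\circ\Theta=\Theta\circ L$ for an affine self-map $L$ of an elliptic curve
and a non-constant morphism $\Theta$ from that curve to $\bP^1$. It is
\emph{exceptional} if it is a Latt\`es map, or if an automorphism of $\bP^1$
conjugates it to $x^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev
polynomial. We write $f^k$ for the iterates of $f$ and, when $f\in\Qbar(x)$,
we write $\hhat_f$ for its canonical height. A point or a subvariety is
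\emph{preperiodic} under a map if its forward orbit is finite.

\subsection{Statement of the main result}

We give a new proof of \cite[Theorem~1.1]{GNY18}, in the following form.

\begin{theorem}\label{main}
Let $f_1,\dots,f_n\in\C(x)$ be non-exceptional, of degrees
$d_1,\dots,d_n\ge2$, and let $V\subset(\bP^1)^n$ be an irreducible
subvariety. Suppose that one of the following holds:
\begin{enumerate}
\item[(1)] the preperiodic points of $(f_1,\dots,f_n)$ lying on $V$ are
Zariski dense in $V$;
\item[(2)] $V$ and the $f_j$ are defined over $\Qbar$, and
$\sum_j\hhat_{f_j}(x_j)$ tends to $0$ along a Zariski dense sequence of
points $(x_1,\dots,x_n)\in V(\Qbar)$.
\end{enumerate}
Then there are positive integers $\ell_1,\dots,\ell_n$, a set
$S\subset\{1,\dots,n\}^2$, and curves $C_{i,j}\subset\bP^1\times\bP^1$ for
$(i,j)\in S$, such that:
\begin{enumerate}
\item[(i)] for $(i,j)\in S$, we have $d_i^{\ell_i}=d_j^{\ell_j}$ and
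$C_{i,j}$ is preperiodic under $(f_i^{\ell_i},f_j^{\ell_j})$;
\item[(ii)] $V$ is an irreducible component of
$\bigcap_{(i,j)\in S}\pi_{i,j}^{-1}(C_{i,j})$, where
$\pi_{i,j}(x)=(x_i,x_j)$.
\end{enumerate}
\end{theorem}

In \cite{GNY18}, hypothesis (1) also asks that $d_1=\dots=d_n$. Our argument
does not need this.

\subsection{Brief history of the problem}

Theorem~\ref{main} settles a case of the conjectures of Zhang \cite{Zha06}.
Ghioca, Nguyen and Ye treated first curves in $\bP^1\times\bP^1$
\cite{GNY19}, and then the general case \cite{GNY18}. Besides the case of
curves, their proof has four ingredients. Yuan's equidistribution theorem
\cite{Yua08} shows that certain measures on a hypersurface are equal. A
relation between heights \cite[Proposition~5.2]{GNY18} supplies a well-placed
preperiodic point; this step first relied on the arithmetic Hodge index
theorem, and was repaired and simplified by Mavraki, Schmidt and Wilms
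\cite{MSW23}. Levin's theorem on symmetries of Julia sets \cite{Lev90} is
then applied at that point. Finally, a specialization theorem of Yuan and
Zhang leads from $\Qbar$ to $\C$.

The analytic part has since been developed by Dujardin, Favre and Gauthier
\cite{DFG23}, Mavraki and Schmidt \cite{MS25}, and Ji and Xie \cite{JX}. In
particular, it is known that for a curve the equality of the measures already
forces preperiodicity. Ji and Yap \cite{JY} have recently proved uniform
versions of the theorem, using non-archimedean degenerations and arithmetic
intersection theory.

The proof below dispenses with the relation between heights and with
specialization. It does not quote the theorems of Yuan and Levin either: what
we need from them has short direct proofs, which we give in full. Our outside
inputs are standard facts of analysis and those recalled in
Section~\ref{background}. The origins of the ideas are listed in
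Subsection~\ref{strategy}.

\subsection{Plan of the paper}

Section~\ref{reduction} reduces Theorem~\ref{main} to a statement on
hypersurfaces, and Section~\ref{background} fixes notation. In
Section~\ref{measures} we prove the equality of the measures. In
Section~\ref{symmetries} we prove a finiteness theorem for holomorphic maps
which match invariant measures. Section~\ref{conclusion} combines the two.

\section{Reduction to hypersurfaces}\label{reduction}

\subsection{A technical result}

\begin{theorem}\label{hyper}
Let $n\ge2$ and let $f_1,\dots,f_n$ be as in Theorem~\ref{main}. Let
$H\subset(\bP^1)^n$ be an irreducible hypersurface whose equation involves
all $n$ variables, and which satisfies \textup{(1)} or \textup{(2)}. Then
$n=2$, and $H$ is preperiodic under $(f_1^a,f_2^b)$ for some $a,b\ge1$ with
$d_1^a=d_2^b$.
\end{theorem}

\subsection{The main result as a consequence of the technical result}

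\begin{proof}[Proof of Theorem~\ref{main}]
Both hypotheses pass to coordinate projections of $V$. Choose coordinates
$(x_i)_{i\in I}$ forming a transcendence basis of $\C(V)$. We attach one
element of $S$ to each $j\notin I$.

If $x_j$ has a constant value $c$ on $V$, then $c$ is preperiodic (in case
(2), because $\hhat_{f_j}(c)=0$). We take the pair $(j,j)$ and
$C_{j,j}=\{c\}\times\bP^1$. Otherwise, let $I_j\subset I$ be minimal such
that $x_j$ is algebraic over $\C(x_i:i\in I_j)$. The projection of $V$ to the
coordinates in $I_j\cup\{j\}$ is a hypersurface whose equation involves all
its variables. By Theorem~\ref{hyper}, $I_j=\{i\}$ and this projection is a
curve $C_{i,j}$, preperiodic under some $(f_i^a,f_j^b)$ with $d_i^a=d_j^b$.

The intersection in (ii) contains $V$, and its projection to $(\bP^1)^I$ has
finite fibers. Its dimension is therefore $\dim V$, which gives (ii). For
(i), choose the $\ell_i$ so that $d_i^{\ell_i}=d_j^{\ell_j}$ whenever $d_i$
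and $d_j$ have a common power. After multiplying them all by a suitable
integer, each $(\ell_i,\ell_j)$ is an integer multiple of the corresponding
$(a,b)$.
\end{proof}

\subsection{Strategy for the proof}\label{strategy}

As in \cite{GNY18}, from which we also take the reduction above and the
slicing in Section~\ref{conclusion}, we compare the measures
$\hat\mu_1,\dots,\hat\mu_n$ that $H$ inherits from its $n$ projections to
$(\bP^1)^{n-1}$. To each projection we attach a Vandermonde determinant.
Cauchy's formula shows that the $i$-th determinant is very small, unless the
points at which it is evaluated are distributed like $\hat\mu_i$. The product
formula provides points at which none of the determinants is small. So the
measures agree.

Bases made from the iterates of a map were used in this way on $\bP^1$ by
Baker and Rumely \cite{BR06}, and were constructed in higher dimension by
Looper \cite{Loo}. Proposition~\ref{fekete} is a variant of the
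equidistribution of Fekete points \cite{BBW11}. We prove it by counting
dimensions, in the spirit of Landau's method (see \cite{LO16}) and of
Laurent's interpolation determinants \cite{Lau91}. Moriwaki's product formula
for finitely generated fields \cite{Mor00, CM20} lets us treat (1) and (2) at
once; it is applied to periodic points on $\bP^1$ in \cite{GV}.

Next, only finitely many holomorphic maps on a disc can pull one invariant
measure back to a multiple of another, if the multiple stays in a compact
subset of $(0,\infty)$. This statement is not new: it is Levin's theorem
combined with the normality criterion of \cite[Lemma~2.3 and
Corollary~2.4]{DFG23}. Our proof keeps Levin's idea of rescaling at a
repelling point, and recognizes exceptional maps by their periodic Poincar\'e
functions, as Ritt did \cite{Rit22}.

Theorem~\ref{hyper} then follows by the pigeonhole principle. If $n>2$, the
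slices of $H$ give infinitely many such maps. If $n=2$, suitable forward
images of $H$ give a sequence of such maps, so two of these images coincide.

\section{Complex dynamics and heights}\label{background}

In this section $f\in\C(x)$ has degree $d\ge2$.

\subsection{The Julia set and the invariant measure}

The Julia set $J_f$ has no isolated points, and the repelling periodic points
are dense in it \cite{Mil06a}. It is the support of the measure of maximal
entropy $\mu_f$. This probability measure has continuous local potentials,
hence no atoms, and $f^*\mu_f=d\mu_f$. For all but at most two points $w$,
the measures $d^{-l}(f^l)^*\delta_w$ converge weakly to $\mu_f$
\cite{FLM83, Lyu83}.

For a holomorphic map $h$, the pullback $h^*\mu_f$ is locally
$dd^c(u\circ h)$, where $\mu_f=dd^cu$. It vanishes if $h$ is constant, and
otherwise $h^*\mu_f(A)=\int\#(A\cap h^{-1}(y))\,d\mu_f(y)$. Since $u$ is
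continuous,
\begin{equation}\label{continuity}
h_k\to h\text{ locally uniformly}\quad\Longrightarrow\quad
h_k^*\mu_f\to h^*\mu_f\text{ weakly}.
\end{equation}

\subsection{Poincar\'e functions}\label{poincare}

A repelling point $a$ of period $p$ and multiplier $\lambda$ has a
\emph{Poincar\'e function}. This is a holomorphic map $P:\C\to\bP^1$,
injective near $0$, with
\begin{equation}\label{functional}
P(0)=a,\qquad P(\lambda z)=f^p(P(z)).
\end{equation}
Its periods form a discrete group $\Lambda$ with
$\lambda\Lambda\subset\Lambda$. If $\Lambda\ne0$ and $P$ is finite-to-one on
$\C/\Lambda$, then $f^p$ is exceptional \cite[\S\S1--2 and
Lemma~3.8]{Mil06b}. The exceptional maps are exactly the post-critically
finite maps with parabolic orbifold (see \cite{DH93} and
\cite[Theorem~4.1]{Mil06b}). So $f$ is exceptional if one of its iterates is,
and being exceptional is preserved by field automorphisms of $\C$.

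\subsection{Measures on a hypersurface}

Let $H\subset(\bP^1)^n$ be an irreducible hypersurface whose equation has
degree $m_i\ge1$ in $x_i$ for each $i$. The projection
$\hat\pi_i:H\to(\bP^1)^{n-1}$ forgetting $x_i$ has degree $m_i$. The product
measure $\tilde\mu_i=\prod_{j\ne i}\mu_{f_j}$ gives no mass to proper
subvarieties, by Fubini's theorem. Thus
\[
\hat\mu_i(A)=\frac1{m_i}\int\#\bigl(A\cap\hat\pi_i^{-1}(z)\bigr)\,
d\tilde\mu_i(z)
\]
defines a probability measure on $H(\C)$.

\subsection{The product formula and the height functions}\label{heights}

Let $K\subset\C$ be a finitely generated field, finite over
$K_0=\Q(t_1,\dots,t_r)$ with the $t_i$ algebraically independent. We define a
measure space $\Omega=\Omega_\infty\sqcup\Omega_0$ of absolute values on
$K_0$.
\begin{itemize}
\item $\Omega_\infty$ is the set of points $v$ of the unit torus in $\C^r$
with algebraically independent coordinates, with the Haar probability
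measure. We put $|R|_v=|R(v)|$.
\item $\Omega_0$ is the set of prime elements $v$ of $\Z[t_1,\dots,t_r]$ up
to sign, with the counting measure. We put $|R|_v=\mathrm M(v)^{-\ord_vR}$,
where $\mathrm M(v)=\exp\int_{\Omega_\infty}\log|v|\ge1$ is the Mahler
measure.
\end{itemize}
For $r=0$ these are the places of $\Q$. Unique factorization gives
$\int_\Omega\log|R|_v\,dv=0$ for $R\in K_0^*$.

Extend each $|\cdot|_v$ to $\Kbar$, using an embedding in $\C$ when
$v\in\Omega_\infty$. If a quantity $\varphi$ depends on an absolute value of
a finite extension $L$ of $K$, let $\langle\varphi\rangle_v$ be its average
over the absolute values $|\tau(\cdot)|_v$, where $\tau$ runs through the
$K_0$-embeddings $L\to\Kbar$. Taking the norm to $K_0$, we obtain
\begin{equation}\label{product}
\int_\Omega\langle\log|\alpha|\rangle_v\,dv=0\qquad(\alpha\in\Kbar^*).
\end{equation}

Let $F$ be a homogeneous lift of $f$, with coefficients in $K$. Given an
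absolute value, put $\|X\|=\max(|X_0|,|X_1|)$ and
$G(X)=\lim d^{-k}\log\|F^k(X)\|$ for $X\ne0$. Then $G\circ F=dG$ and
$G(\alpha X)=G(X)+\log|\alpha|$. For every absolute value extending $v$,
\begin{equation}\label{green}
\bigl|G(X)-\log\|X\|\bigr|\le C(v),
\end{equation}
where $C$ is an integrable function on $\Omega$, which we take to be at least
$1$ on $\Omega_\infty$. Indeed, $X_0^{2d-1}$ and $X_1^{2d-1}$ lie in the
ideal generated by the components of $F$. So
$\bigl|\log\|F(X)\|-d\log\|X\|\bigr|$ is at most a fixed finite sum of terms
$\log^+|\alpha|$ with $\alpha\in K$, plus a constant if $v\in\Omega_\infty$.
Each $\log^+|\alpha|$ is bounded in the same way by the coefficients of the
minimal polynomial of $\alpha$ over $K_0$. Telescoping gives \eqref{green}.

When $r=0$, the canonical height of a point $x$ with lift $X$ is
$\hhat_f(x)=\int_\Omega\langle G(X)\rangle_v\,dv$. It is non-negative, and it
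vanishes exactly at the preperiodic points \cite{CS93}.

\section{Equal measures on a hypersurface}\label{measures}

\begin{theorem}\label{equal}
Let $H$ and the $f_j$ satisfy the hypotheses of Theorem~\ref{hyper}. After
applying a suitable automorphism of $\C$ to their coefficients, we have
$\hat\mu_1=\dots=\hat\mu_n$.
\end{theorem}

Fix lifts $F_j$ of the $f_j$, and a finitely generated field $K$ over which
they and $H$ are defined; in case (2) we take a number field. Let $G_j$ be
the function attached to $F_j$, and let $C$ satisfy \eqref{green} for all
$j$.

\subsection{The determinants}

For $k\ge1$ put
\[
N=(d_1\cdots d_n)^k,\qquad M=m_1\cdots m_nN^{n-1}.
\]
All asymptotic notation refers to $k\to\infty$. Write $F_j^k=(A_0,A_1)$ and
consider the $m_jN$ binary forms
\begin{equation}\label{basis}
X_0^{a}X_1^{a'}A_0^{b}A_1^{b'},\qquad a+a'=d_j^k-1,\quad b+b'=m_jN/d_j^k-1,
\end{equation}
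all of degree $m_jN-1$. They are linearly independent, because the powers
$x^a$ with $a<d_j^k$ are linearly independent over $\C(f_j^k)$.

For each $i$, let $\cB_i$ consist of all products of one form \eqref{basis}
in each variable $x_j$ with $j\ne i$, and one monomial of degree $m_i-1$ in
the homogeneous coordinates of $x_i$. These $M$ forms remain linearly
independent on $H$, since their degree in $x_i$ is less than $m_i$. Hence
\[
\Delta_i(p_1,\dots,p_M)=\det\bigl(s(p_a)\bigr)_{1\le a\le M,\ s\in\cB_i}
\]
does not vanish identically on $H^M$.

Given an absolute value, a form $s$ of multidegree $(\delta_j)$, and a point
$p$ whose coordinates have lifts $X^{(j)}$, put
\[
\|s(p)\|=|s(X^{(1)},\dots,X^{(n)})|\,
\exp\Bigl(-\sum_j\delta_jG_j(X^{(j)})\Bigr).
\]
This does not depend on the lifts. Define $\|\Delta_i\|$ by weighting each
row in the same way. By \eqref{green}, each of $X_0,X_1,A_0,A_1$ has norm at
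most $e^{C(v)}$. As $n\ge2$, the product \eqref{basis} has at most
$d_j^k+m_jN/d_j^k=O(2^{-k}N)$ factors. Also $\log M=O(2^{-k}N)$. So there is
a constant $c_0$, depending only on the degrees, such that
\begin{equation}\label{upper}
\frac1N\log\|s\|\le c_02^{-k}C(v)\quad(s\in\cB_i),\qquad
\frac1{NM}\log\|\Delta_i\|\le c_02^{-k}C(v).
\end{equation}

In the next two subsections we work over $\C$ with the usual absolute value.
There \eqref{green} and \eqref{upper} hold with a constant in place of
$C(v)$.

\subsection{An interpolation lemma}

For $z\in\C^{n-1}$ put $u(z)=\sum_{j<n}m_jG_j(z_j,1)$.

\begin{lemma}\label{interpolation}
Let $B$ and $B'$ be concentric closed polydiscs in $\C^{n-1}$ with
$B\subset\Int B'$, and let $\beta>\tilde\mu_n(B')$. There is $\epsilon>0$
such that, for all large $k$, some vector space $E$ of functions on $B$ with
$\dim E\le\beta M/m_n$ has the following property. If $s$ is holomorphic near
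$B'$ and $|s|\le e^{Nu}$ on $B'$, then $|s-s'|\le e^{Nu-\epsilon N}$ on $B$
for some $s'\in E$.
\end{lemma}

\begin{proof}
Write $B=\prod D_j$ and $B'=\prod D_j'$, and choose $\eta>0$ with
$\prod(\mu_{f_j}(D_j')+2\eta)\le\beta$. We first work in one variable,
dropping the index $j$ and writing $G(z)$ for $G(z,1)$.

Let $L\ge1$ be a Lipschitz constant of $f$ for the spherical metric. The
curve $f^l(\partial D')$ has length $O(L^l)$, so its
$(2L)^{-l}$-neighborhood has area $O(2^{-l})$. Thus almost every $w\in\C$
lies in only finitely many of these neighborhoods. Fix such a $w$ whose
preimages equidistribute. Let $z_0$ be the center of $D$, write
$F^l(z,1)=(Q_0(z),Q_1(z))$, and put
\[
q(z)=(z-z_0)^{\lfloor\eta d^l\rfloor}\bigl(Q_0(z)-wQ_1(z)\bigr).
\]
By \eqref{green}, $|Q_0-wQ_1|e^{-d^lG}$ is comparable to the spherical
distance from $f^l(z)$ to $w$, uniformly in $z$ and $l$. Up to constants, it
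is therefore at most $1$ on $D$ and at least $(2L)^{-l}$ on $\partial D'$.
The first factor of $q$ is smaller on $D$ than on $\partial D'$ by a factor
exponential in $d^l$. So we can fix $l$ so large that
\begin{equation}\label{q}
\max_D|q|e^{-d^lG}\le\tfrac12\min_{\partial D'}|q|e^{-d^lG},
\end{equation}
and that $q$ has at most $d^l(\mu_f(D')+2\eta)$ zeros in $D'$, counted with
multiplicity.

Let $b=\lfloor mN/d^l\rfloor$. For $s$ holomorphic near $D'$ and $z\in D$,
put
\[
Rs(z)=\frac1{2\pi i}\int_{\partial D'}\frac{q(z)^b}{q(\xi)^b}\,
\frac{s(\xi)}{\xi-z}\,d\xi .
\]
If $|s|\le e^{mNG}$ on $D'$, then \eqref{q} gives $|Rs|=O(2^{-b}e^{mNG})$ on
$D$. By the residue theorem, $s-Rs$ equals $q^b$ times the sum of the
principal parts of $s/q^b$ in $D'$. So it lies in a space, independent of
$s$, of dimension at most $mN(\mu_f(D')+2\eta)$.

Let $R_j$ and $E_j$ be this operator and this space for the variable $z_j$.
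The $R_j$ commute, so $s'=\prod_j(1-R_j)s$ lies in $E=\bigotimes_jE_j$, which
has dimension at most $\beta M/m_n$. The difference $s-s'$ is a signed sum of
$2^{n-1}-1$ terms, each involving at least one $R_j$. Each of them is
$O(e^{Nu-2\epsilon N})$ on $B$, for some $\epsilon>0$ independent of $k$.
\end{proof}

\subsection{Points at which a determinant is not small}

\begin{proposition}\label{fekete}
For $k$ in an infinite set, let $\bp_k=(p_1,\dots,p_M)\in H(\C)^M$ satisfy
$\|\Delta_i(\bp_k)\|\ge e^{-o(NM)}$. Then $\frac1M\sum_a\delta_{p_a}$
converges weakly to $\hat\mu_i$.
\end{proposition}

\begin{proof}
We may assume that $i=n$ and that the measures converge to some $\rho$. Write
$\pi=\hat\pi_n$. Consider an open set $\Sigma\subset H$ of one of two kinds.
\begin{enumerate}
\item[(a)] $\Sigma=\pi^{-1}(O)$, where $O=\C^{n-1}$. Put $\kappa=1$.
\item[(b)] $\Sigma$ is one sheet of $\pi$ over an open polydisc
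$O\subset\C^{n-1}$, and on it $x_n$ has a holomorphic lift
$Y:O\to\C^2\setminus\{0\}$. Put $\kappa=1/m_n$.
\end{enumerate}
Let $B$, $B'\subset O$ and $\beta$ be as in Lemma~\ref{interpolation}. We
claim that
\begin{equation}\label{claim}
\rho\bigl(\Sigma\cap\pi^{-1}(\Int B)\bigr)\le\kappa\beta .
\end{equation}

If not, there is $\delta>0$ such that for large $k$ at least
$(\kappa\beta+\delta)M$ of the $p_a$ lie in this open set. Consider the
corresponding rows of the weighted matrix defining $\|\Delta_n\|$. In case
(b), each element of $\cB_n$ restricts on $\Sigma$ to a holomorphic function
$s(z)$ with $|s|\le e^{Nu+o(N)}$ on $B'$, by \eqref{upper}. In case (a), it
is the product of such a function and one of the $m_n$ monomials in a lift
$Y$ of $x_n$, which we normalize by $\|Y\|=1$. In both cases the weight of a
row is $e^{-Nu+O(1)}$. By Lemma~\ref{interpolation}, our block of rows is
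therefore the sum of a matrix of rank at most $\kappa\beta M$ and a matrix
with entries at most $e^{-\epsilon N+o(N)}$.

Expand the determinant by linearity in these rows. A nonzero term takes at
least $\delta M$ rows from the second matrix, and all its other entries are
at most $e^{o(N)}$. Hence
\[
\|\Delta_n(\bp_k)\|\le2^MM!\,e^{-\epsilon\delta NM+o(NM)} .
\]
Since $\log M=o(N)$, this contradicts the hypothesis and proves
\eqref{claim}.

Letting $B$ and $B'$ decrease to a given closed polydisc in $O$, we see that
its mass for $\pi_*(\rho|_\Sigma)$ is at most its mass for
$\kappa\tilde\mu_n$. For any finite measure, an open set is a countable
disjoint union of closed polydiscs up to a null set (the Besicovitch covering
theorem \cite[\S2.8]{Fed69}). So
$\pi_*(\rho|_\Sigma)\le\kappa\tilde\mu_n$ on $O$.

The same argument applies in each of the $2^{n-1}$ standard charts of
$(\bP^1)^{n-1}$. Case (a) now shows that $\rho$ gives no mass to the preimage
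of a proper subvariety. The complement of one such preimage is covered by
sheets of kind (b), so $\rho\le\hat\mu_n$. Both are probability measures, so
they are equal.
\end{proof}

\subsection{Applying the product formula}

\begin{proof}[Proof of Theorem~\ref{equal}]
The variety $H^M$ is irreducible, and the $M$-th power of a Zariski dense
subset of $H$ is dense in it. So there is $\bp_k\in H(\Kbar)^M$ at which no
$\Delta_i$ vanishes, and whose $M$ points are preperiodic in case (1), or
satisfy $\sum_j\hhat_{f_j}(x_j)<1/k$ in case (2). Put
\[
\varphi_k=\frac1{NM}\sum_{i=1}^n\log\|\Delta_i(\bp_k)\| .
\]
This depends on an absolute value of a finite extension $L_k$ of $K$ over
which $\bp_k$ and the lifts chosen below are defined.

We have $\int_\Omega\langle\varphi_k\rangle_v\,dv\to0$. In case (2), this
integral is $O(1/k)$, by \eqref{product} and the formula for the canonical
height. In case (1), a lift $X$ of a preperiodic coordinate satisfies
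$F_j^b(X)=\alpha F_j^a(X)$ for some $a<b$, and we can rescale $X$ so that
$\alpha=1$. Then $G_j(X)=0$ for every absolute value, and the integral
vanishes by \eqref{product}.

By \eqref{upper}, the functions $nc_02^{-k}C(v)-\langle\varphi_k\rangle_v$
are non-negative, and their integrals tend to $0$. Fatou's lemma gives
$v\in\Omega_\infty$ such that $\langle\varphi_k\rangle_v\to0$ along a
subsequence. For each $k$, choose an embedding $\sigma_k:L_k\to\C$ with
$\sigma_k(t_1,\dots,t_r)=v$ at which $\varphi_k$ is at least its average.
Along a further subsequence, the $\sigma_k$ have the same restriction to $K$.
Extend this restriction to an automorphism $\sigma$ of $\C$.

At $\sigma_k$, each of the $n$ terms of $\varphi_k$ is at most $o(1)$ and
their sum is at least $-o(1)$, so each tends to $0$. Thus, for the
hypersurface $H^\sigma$ and the maps $f_j^\sigma$, the tuples
$\sigma_k(\bp_k)$ satisfy the hypothesis of Proposition~\ref{fekete} for
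every $i$. The $n$ limit measures must coincide.
\end{proof}

\section{Local symmetries of the invariant measure}\label{symmetries}

\begin{theorem}\label{finite}
Let $f,g\in\C(x)$ have degree at least $2$, with $f$ non-exceptional. Let $D$
be an open disc meeting $J_f$, and let $A\ge1$. Only finitely many
holomorphic maps $h:D\to\bP^1$ satisfy $h^*\mu_g=c\,\mu_f$ on $D$ for some
$c\in[1/A,A]$.
\end{theorem}

\subsection{Symmetries close to the identity}

Let $P$ be the Poincar\'e function of a repelling periodic point of $f$, as
in \eqref{functional}, and put $\nu=P^*\mu_f$. This locally finite measure on
$\C$ has no atoms, its support contains $0$, and $z\mapsto\lambda z$
multiplies it by a constant. Let $T\subset\C$ be the closed group of
translations preserving $\nu$. Then $\lambda T=T$. Dividing any element of
$T$ by a high power of $\lambda$ brings it into the identity component, so
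$T$ is connected. Thus $T$ is $0$, a real line, or $\C$.

If $z\mapsto\omega z$ preserves $\nu$ near $0$, then it does so on $\C$,
since it commutes with $z\mapsto\lambda z$. As $\nu$ has no atom at $0$, we
deduce that
\begin{equation}\label{rotation}
z\mapsto\omega z\text{ preserves $\nu$ near $0$}\quad\Longrightarrow\quad
|\omega|=1\text{ and }\omega T=T.
\end{equation}

\begin{lemma}\label{affine}
Let $\zeta_k$ be holomorphic maps converging uniformly to the identity on a
neighborhood of $0$, with $\zeta_k^*\nu=c_k\nu$ for constants $c_k$. Then
$\zeta_k(z)=\omega_kz+b_k$ with $b_k\in T$, for all large $k$.
\end{lemma}

\begin{proof}
By \eqref{continuity}, $c_k\to1$. Subtracting from $\zeta_k$ the orthogonal
projection of $\zeta_k(0)$ to $T$, we may assume that
$\zeta_k(0)\in T^\perp$. Suppose that $\zeta_k(0)\ne0$ for infinitely many
$k$. For these $k$, choose $j_k\to\infty$ with
$1\le|\lambda^{j_k}\zeta_k(0)|<|\lambda|$. The maps
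$\lambda^{j_k}\zeta_k(\lambda^{-j_k}z)$ pull $\nu$ back to $c_k\nu$, and
their derivatives tend to $1$ locally uniformly on $\C$. As
$\lambda T^\perp=T^\perp$, a subsequence converges to the translation by a
nonzero element of $T^\perp$. By \eqref{continuity} this element also lies in
$T$, which is absurd.

So for large $k$, the map $\zeta=\zeta_k$ fixes $0$, and
$\omega=\zeta'(0)\ne0$. Since $\lambda^j\zeta(\lambda^{-j}z)\to\omega z$ as
$j\to\infty$, the map $z\mapsto\omega z$ also pulls $\nu$ back to $c_k\nu$.
Hence $\theta=\zeta/\omega$ preserves $\nu$ and is tangent to the identity.
Suppose that $\theta$ is not the identity. By the Leau--Fatou flower theorem
\cite[\S10]{Mil06a}, a punctured neighborhood of $0$ is covered by petals, on
each of which the iterates of $\theta$ or of $\theta^{-1}$ tend to $0$
locally uniformly. A compact subset of a petal then has measure at most
$\nu(\{0\})=0$. So $\nu$ vanishes near $0$, a contradiction.
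\end{proof}

\subsection{Translations occur only for exceptional maps}

\begin{lemma}\label{translations}
If $T\ne0$, then $f$ is exceptional.
\end{lemma}

\begin{proof}
Let $\Lambda\subset T$ be the group of periods of $P$. Let $W$ be the set of
values $P(z_1)$, with $z_1\in T$ and $|z_1|<1$, which are not critical values
of $P$. Since the critical values are countable, $W$ is infinite. We claim
that
\begin{equation}\label{strip}
\text{every point of $P^{-1}(W)$ is within distance $1$ of
$(\lambda-1)^{-1}\Lambda$.}
\end{equation}

Let $P(z_2)=P(z_1)\in W$, with $z_1$ as above. There is a local
biholomorphism $\gamma$ with $\gamma(z_1)=z_2$ and $P\circ\gamma=P$, and it
preserves $\nu$. We show that $\gamma'$ is constant. If $T=\C$, then $\nu$ is
a multiple of Lebesgue measure, so $|\gamma'|=1$ and we are done. If $T$ is a
line, take nonzero $\epsilon_k\to0$ in $T$. By Lemma~\ref{affine}, for large
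$k$,
\[
\gamma^{-1}\bigl(\gamma(z_1+z)+\epsilon_k\bigr)-z_1=\omega_kz+b_k,
\]
where $\omega_k\to1$, $b_k\to0$ and $0\ne b_k\in T$. By \eqref{rotation},
$\omega_k=\pm1$, so eventually $\omega_k=1$. Differentiating gives
$\gamma'(z_1+b_k)=\gamma'(z_1)$, and again $\gamma'$ is constant.

Thus $\gamma(z)=\omega z+b$, and $P(\omega z+b)=P(z)$ on $\C$. Applying $f^p$
and replacing $z$ by $z/\lambda$, we also get $P(\omega z+\lambda b)=P(z)$.
So $(\lambda-1)b\in\Lambda$. In particular $b\in T$, because
$(\lambda-1)T=T$. Then $|\omega|=1$ by \eqref{rotation}, and
$|z_2-b|=|z_1|<1$. This proves \eqref{strip}.

If $\Lambda=0$, then $P$ omits $W$ near $\infty$, so it is rational by
Picard's great theorem. Comparing degrees in \eqref{functional} rules this
out. If $\Lambda=\Z\tau$ with $\tau\ne0$, then $\lambda\in\Z$ and
$P(z)=\Theta(e^{2\pi iz/\tau})$. By \eqref{strip}, $\Theta$ omits $W$ near
$0$ and $\infty$, so it is rational. If $\Lambda$ has rank $2$, then $P$ is
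an elliptic function. In the last two cases $P$ is finite-to-one on
$\C/\Lambda$, so $f$ is exceptional by Subsection~\ref{poincare}.
\end{proof}

\subsection{Finiteness}

\begin{proof}[Proof of Theorem~\ref{finite}]
The maps in question form a normal family. Indeed, take three disjoint closed
discs in $\bP^1$, each of $\mu_g$-measure at least some $\eta>0$. Every point
of $D$ has a neighborhood $U$ with $A\mu_f(U)<\eta$. Then
$\mu_g(h(U))\le h^*\mu_g(U)<\eta$, so $h|_U$ omits a point of each of the
three discs. The M\"obius maps sending such a triple to $(0,1,\infty)$ form a
compact set, so Montel's theorem applies.

If the family is infinite, there are therefore distinct members $h_k\to h$,
with constants $c_k\to c>0$. By \eqref{continuity}, $h^*\mu_g=c\mu_f\ne0$, so
$h$ is not constant. Choose a repelling periodic point $a\in D$ of $f$ near
which $h$ is injective. On a neighborhood of $a$, the maps $h^{-1}\circ h_k$
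converge to the identity and pull $\mu_f$ back to $(c_k/c)\mu_f$. By
Lemmas~\ref{affine} and~\ref{translations}, for large $k$ they fix $a$ and
are linear in the coordinate given by the Poincar\'e function at $a$. For the
same reason they eventually fix a second repelling periodic point, chosen
close to $a$. A linear map of $\C$ with two fixed points is the identity. So
$h_k=h$ for large $k$, a contradiction.
\end{proof}

\section{Conclusion of the proof}\label{conclusion}

\begin{proof}[Proof of Theorem~\ref{hyper}]
Automorphisms of $\C$ preserve non-exceptional maps and do not affect the
conclusion. So by Theorem~\ref{equal} we may assume that
$\hat\mu_{n-1}=\hat\mu_n$. Write $f=f_{n-1}$, $g=f_n$, $x=x_{n-1}$ and
$t=(x_1,\dots,x_{n-2})$; the variable $t$ is absent if $n=2$.

No partial derivative of the affine equation of $H$ vanishes identically on
$H$, and the tuples of repelling periodic points are Zariski dense in
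$(\bP^1)^{n-1}$. So there is a point $(a_1,\dots,a_n)\in H\cap\C^n$ at which
all these derivatives are nonzero, and such that $a_j$ is a repelling
periodic point of $f_j$ for each $j<n$. Near this point, $H$ is a graph
$x_n=h_t(x)$ over a product $U\times D$, where $D$ is a small disc centered
at $a_{n-1}$ and each $h_t$ is injective on $D$.

Let $\mu'=\prod_{j\le n-2}\mu_{f_j}$, and let $\chi$ and $\phi$ be continuous
functions with compact support in $U$ and $D$. We integrate $\chi(t)\phi(x)$
over the graph against $\hat\mu_{n-1}=\hat\mu_n$. Fubini's theorem gives
\[
\frac1{m_{n-1}}\int\chi(t)\Bigl(\int\phi\,d(h_t^*\mu_g)\Bigr)d\mu'(t)
=\frac1{m_n}\int\chi(t)\Bigl(\int\phi\,d\mu_f\Bigr)d\mu'(t).
\]
The inner integrals are continuous in $t$, by \eqref{continuity}. With
$c=m_{n-1}/m_n$, we obtain
\begin{equation}\label{slice}
h_t^*\mu_g=c\,\mu_f\ \text{ on $D$,}\qquad\text{for all }
t\in U\cap(J_{f_1}\times\dots\times J_{f_{n-2}}).
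\end{equation}

Suppose that $n>2$. By Theorem~\ref{finite}, only finitely many distinct maps
$h_t$ occur in \eqref{slice}. But $\partial h_t(x)/\partial x_1\ne0$ at
$(a_1,\dots,a_{n-1})$, and $a_1$ is not isolated in $J_{f_1}$. So
$h_t(a_{n-1})$ takes infinitely many values, a contradiction.

Hence $n=2$, and \eqref{slice} concerns a single map $h$. Let $p$ be the
period of $a_1$. After shrinking $D$, the inverse branch $\psi$ of $f^p$
which fixes $a_1$ maps $D$ into itself. For $k\ge1$, choose $l_k$ with
$1\le d_2^{l_k}d_1^{-pk}<d_2$. Then
\[
\bigl(g^{l_k}\circ h\circ\psi^k\bigr)^*\mu_g
=c\,d_2^{l_k}d_1^{-pk}\,\mu_f\quad\text{on }D.
\]
By Theorem~\ref{finite}, the maps $g^{l_k}\circ h\circ\psi^k$ agree for two
indices $k<k'$. Put $a=p(k'-k)$ and $b=l_{k'}-l_k$. Comparing the constants
gives $d_1^a=d_2^b$, and so $b\ge1$.

The common graph of the two maps lies on the irreducible curve
$H'=(f^{pk},g^{l_k})(H)$, and also on its image under $\Phi=(f^a,g^b)$.
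Therefore $\Phi(H')=H'$. For large $j$, the curve $\Phi^j(H)$ is the image of
$H'$ under $(f^{aj-pk},g^{bj-l_k})$, which commutes with $\Phi$. So
$\Phi^j(H)$ is fixed by $\Phi$, and $H$ is preperiodic.
\end{proof}

\end{document}
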